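\documentclass{amsart}
\usepackage{amssymb,bm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{\bm{t}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Restricted multiplication tables: a short proof]{A short proof of the multiplication table theorem for integers with restricted prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ contain a proportion $\delta$ of the primes. Schlitt determined, up to constants and uniformly through the phase transition at $\delta=1/\log 4$, how many integers up to $x$ are composed of primes from $Q$ and have a divisor in $(y,2y]$. We give a short, self-contained proof of his theorem in full. It needs no sieve and no estimates for generalized Smirnov statistics. When $Q$ is the set of all primes, it gives a simpler proof of Ford's theorem.
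\end{abstract}
\maketitle

\section{Introduction}

Write $H(x,y,z)$ for the number of $n\le x$ having a divisor in $(y,z]$. Ford \cite{F1} found the order of this function in all ranges. For dyadic intervals his result reads as follows.

\begin{theorem}[Ford \cite{F1}, 2008]\label{thm:ford}
Put $\eta=1-(1+\log\log2)/\log 2$. For $100\le y\le\sqrt x$,
\[
H(x,y,2y)\asymp\frac{x}{(\log y)^{\eta}(\log\log y)^{3/2}}.
\]
\end{theorem}

This determines, up to constants, the number of distinct entries in the $N\times N$ multiplication table, a question raised by Erd\H{o}s. Schlitt \cite{S} recently treated tables whose rows and columns are built from a prescribed set of primes. For any set $P$ of primes, let $\cS_P$ consist of the positive integers with no prime factor outside $P$. Consider a set $Q$ of primes such that, for some $\delta\in(0,1]$ and $\kappa\ge2$,
\begin{equation}\label{eq:Q}
\Big|\#(Q\cap[1,z])-\frac{\delta z}{\log z}\Big|\le\frac{\kappa z}{(\log z)^2}\qquad(z\ge2),
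\end{equation}
and let $H_Q(x,y,z)$ count the $n\in\cS_Q\cap[1,x]$ having a divisor in $(y,z]$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Schlitt \cite{S}, 2026]\label{thm:main}
For $c\in(0,1/10]$ and $\kappa\ge2$ there is $y_0=y_0(c,\kappa)$ with the following property. If $Q$ satisfies \eqref{eq:Q} with $\delta\ge c$, and $y_0\le y\le\sqrt x$, then
\[
H_Q(x,y,2y)\asymp_{c,\kappa}\frac{x\,E(y;\delta)}{(\log x)^{1-\delta}(\log y)^{G(\delta)}}.
\]
Here, for $\delta\le1/\log4$,
\[
G(\delta)=1-\delta,\qquad E(y;\delta)=\max\Big\{\frac1{\log4}-\delta,\frac1{\sqrt{\log\log y}}\Big\},
\]
while for $\delta>1/\log4$,
\[
G(\delta)=\delta-\frac{1+\log(\delta\log2)}{\log2},\qquad
E(y;\delta)=\frac{(\log\log y)^{-3/2}}{\max\big\{(\delta-\frac1{\log4})^2,\frac1{\log\log y}\big\}}.
\]
\end{theorem}

The closest earlier arguments are that of \cite{S} and Ford's shortened proof \cite{F2} of Theorem~\ref{thm:ford}, which Eberhard, Ford and Green \cite{EFG} adapted to permutations. In these the hardest part of the upper bound is a volume estimate. It is obtained by bounding the probability that uniform order statistics stay above a line, and then showing that they seldom form clusters near that line. Schlitt quotes this estimate from \cite{F2} and from Koukoulopoulos \cite{K2}. The same route is taken in recent work of Ford, Gabdullin and Pratt \cite{FGP}. For the lower bound, \cite{F2} uses the cycle lemma at one critical number of prime factors. Theorem~\ref{thm:main} requires a whole range of numbers of prime factors, and for this \cite{S} develops strong barrier estimates. In a different direction, Green and Sawhney \cite{GS} obtain an asymptotic formula for the permutation model of the case $\delta=1$ by a much longer analysis of conditioned random walks.

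We keep Ford's function $L(a)$ and his second moment argument. The volume estimate is replaced by a short induction, and the barrier estimates by the integral of a logarithmic derivative. The only outside results we use are Stirling's formula and Chebyshev's bound
\begin{equation}\label{eq:cheb}
\sum_{r\le z}\Lambda(r)\ll z\qquad(z>0).
\end{equation}

\begin{remark}
Hypothesis \eqref{eq:Q} is used only to prove Lemma~\ref{lem:Q}. The theorem therefore holds for any $Q$ satisfying the two conclusions of that lemma, with constants depending on $c$ and on the constants there.
\end{remark}

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}
From now on $Q,x,y$ are as in Theorem~\ref{thm:main}, and implied constants depend at most on $c$ and $\kappa$. Set
\begin{equation}\label{eq:defs}
\rho=\delta\log4,\qquad f(x,y)=\frac{x}{(\log x)^{1-\delta}(\log y)^{1+\delta}},
\end{equation}
and for a positive integer $v$ put
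\begin{equation}\label{eq:Phi}
\Phi(v)=\sum_{0\le k<v}\frac{(\rho v)^k}{k!}\Big(1-\frac kv\Big).
\end{equation}
As in \cite{S}, we first compare $H_Q$ with this Poisson-type sum and then evaluate the sum.

\begin{proposition}\label{prop:red}
There are integers $v_-$ and $v_+$, both of the form $\frac{\log\log y}{\log 2}+O(1)$, such that
\[
f(x,y)\Phi(v_-)\ll H_Q(x,y,2y)\ll f(x,y)\Phi(v_+).
\]
\end{proposition}

\begin{proposition}\label{prop:sum}
For integers $v\ge1/c$,
\[
\Phi(v)\asymp
\begin{cases}
e^{\rho v}\max\{1-\rho,v^{-1/2}\}&\text{if }\rho\le1,\\[3pt]
(e\rho)^v\,v^{-3/2}\min\{(\rho-1)^{-2},v\}&\text{if }\rho>1.
\end{cases}
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v=\frac{\log\log y}{\log2}+O(1)$. If $\rho\le1$, then
\[
e^{\rho v}\asymp(\log y)^{2\delta}=(\log y)^{1+\delta-G(\delta)}.
\]
If $\rho>1$, then
\[
(e\rho)^v\asymp(\log y)^{(1+\log\rho)/\log2}=(\log y)^{1+\delta-G(\delta)}.
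\]
Since $\rho-1=(\delta-\frac1{\log4})\log4$, Proposition~\ref{prop:sum} gives $\Phi(v)\asymp(\log y)^{1+\delta-G(\delta)}E(y;\delta)$ in both cases. Now apply Proposition~\ref{prop:red}.
\end{proof}

\subsection*{Outline of the proof of Proposition~\ref{prop:red}}
Following Ford, we compare $H_Q/f$ with sums of $L(a)/a$, where $L(a)$ measures how well the divisors of $a$ are spread out. We do this with the identity $\log n=\sum_{r\mid n}\Lambda(r)$, a familiar device for mean values of multiplicative functions. Applying it to both a divisor and its cofactor removes the need for a sieve and for the auxiliary estimate \cite[Lemma 2.2]{K1}. We then label the primes of $Q$ by a real variable $t$ with $\log p\asymp 2^t$, in such a way that sums over primes become integrals with no error term.

\subsubsection*{Lower bounds}
The second moment method leads to the mean of $1/Z$, where $Z$ is an exponential sum attached to $k$ random points of $[0,v)$. Averaging over rotations of the points modulo $v$ shows that this mean is at least $1-k/v$. This is a continuous form of the cycle lemma argument of \cite[Lemma 2.4]{F2}. The use of rotations to study exponential functionals is known in probability; see Chaumont, Hobson and Yor \cite{CHY}.

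\subsubsection*{Upper bounds}
The standard bound for $L(a)$ involves the sums $2^{t_1}+\dots+2^{t_j}$. The earlier proofs sort the $t_i$ and compare each sum with its largest term, which is why clusters must be controlled. We leave the $t_i$ unsorted and remove one of them with probability proportional to $2^{t_i}$. This weight is exactly the Jacobian that makes the logarithm of the sum a variable of integration. The same size-biasing underlies the scale invariant spacing lemma of Arratia, Barbour and Tavar\'e \cite{A,ABT}. It yields a one-variable recursive inequality, which we solve by comparison with a difference of two monomials, in the manner of the reflection principle.

\subsection*{Notation}
The letters $p,q$ stand for primes, $\tau$ is the divisor function and $\Lambda$ is von Mangoldt's function. We abbreviate $\cS=\cS_Q$ and $\cS(z)=\cS_{Q\cap[1,z]}$, and write $w^+=\max\{w,0\}$. Expectation is denoted by $\E$. ``Large'' means large in terms of $c$ and $\kappa$.

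\section{Preliminary Lemmas}

\begin{lemma}\label{lem:Q}
We have
\begin{align}
\sigma(z):=\sum_{p\in Q,\ p\le z}\frac1p&=\delta\log\log z+O(1)&&(z\ge2),\label{eq:mertens}\\
\#(Q\cap(z,2z])&\gg z/\log z&&(z\text{ large}).\label{eq:dyadic}
\end{align}
\end{lemma}

\begin{proof}
Partial summation in \eqref{eq:Q} gives \eqref{eq:mertens}. Applying \eqref{eq:Q} at $z$ and at $2z$ shows that the count in \eqref{eq:dyadic} is $\delta z/\log z+O(z/(\log z)^2)$.
\end{proof}

Define
\begin{equation}\label{eq:L}
\cI(a)=\bigcup_{d\mid a}\Big(\frac yd,\frac{2y}d\Big],\qquad L(a)=\int_{\cI(a)}\frac{dr}r.
\end{equation}
Thus $r\in\cI(a)$ means that $dr\in(y,2y]$ for some $d\mid a$. The number $L(a)$ does not depend on $y$, and is the function used in \cite{F1}.

\begin{lemma}\label{lem:L}
For all positive integers $a,b$:
\begin{enumerate}[label=(\roman*)]
\item $\log2\le L(a)\le\log(2a)$ and $L(ab)\le\tau(b)L(a)$;
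\item $\sum_{r\in\cI(a)}\Lambda(r)/r\ll L(a)$;
\item $\sum_{p\in Q\cap\cI(a)}1/p\gg L(a)/\log y$, provided $a\le y^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $(y,2y]\subseteq\cI(a)\subseteq(y/a,2y]$ and $\cI(ab)=\bigcup_{d\mid b}d^{-1}\cI(a)$.

Each component of $\cI(a)$ has the form $(w,2^\ell w]$ with real $\ell\ge1$, and contributes $\ell\log2$ to $L(a)$. It is covered by at most $2\ell$ intervals of the form $(z,2z]$, so (ii) follows from \eqref{eq:cheb}. It also contains at least $\ell/2$ disjoint such intervals. When $a\le y^{1/4}$ these have $y^{3/4}\le z\le y$, so (iii) follows from \eqref{eq:dyadic}.
\end{proof}

The next lemma exchanges a bound on the prime factors of $a$ for a bound on $a$ itself. Markov's inequality is used in the same way in \cite[Section 3]{EFG}.

\begin{lemma}\label{lem:trunc}
There is an absolute constant $C\ge1$ such that, if $z\ge2$, $P$ is a set of primes not exceeding $z$, and $g=1$ or $g=L$, then
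\[
\sum_{a\in\cS_P}\frac{g(a)}a\le2\sum_{a\in\cS_P,\ a\le z^C}\frac{g(a)}a.
\]
\end{lemma}

\begin{proof}
The sum on the left, $T$ say, is finite since $g\le\tau$. Using $g(rm)\le\tau(r)g(m)$ and \eqref{eq:cheb}, we find
\[
\sum_{a\in\cS_P}\frac{g(a)\log a}a=\sum_{r,m\in\cS_P}\frac{\Lambda(r)g(rm)}{rm}
\le T\sum_{p\le z}\sum_{j\ge1}\frac{(j+1)\log p}{p^j}\le\frac C2\,T\log z
\]
for a suitable $C$. Hence the terms with $a>z^C$ contribute at most $T/2$ to $T$.
\end{proof}

For $t\ge0$, let $p(t)$ be the unique $p\in Q$ with
\begin{equation}\label{eq:pt}
\sigma(p)-1/p\le t\,\delta\log2<\sigma(p),
\end{equation}
and for $\bt\in[0,\infty)^k$ put $a(\bt)=p(t_1)\cdots p(t_k)$. Similar parametrizations appear in \cite{A} and \cite[Section 5]{EFG}.

\begin{lemma}\label{lem:param}
The function $p(t)$ is nondecreasing, it takes each value $p\in Q$ on an interval of length $2/(\rho p)$, and $\log p(t)\asymp2^t$. For every $g\ge0$,
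\begin{equation}\label{eq:transfer}
\sum_{p_1,\dots,p_k\in Q}\frac{g(p_1\cdots p_k)}{p_1\cdots p_k}=\Big(\frac\rho2\Big)^k\int_{[0,\infty)^k}g(a(\bt))\,d\bt.
\end{equation}
(For $k=0$ both sides are read as $g(1)$.)
\end{lemma}

\begin{proof}
Since $\delta\log2=\rho/2$, the first two assertions are immediate from \eqref{eq:pt}, and they imply \eqref{eq:transfer}. By \eqref{eq:pt}, \eqref{eq:mertens} and $\delta\ge c$, we have $\log\log p(t)=t\log2+O(1)$.
\end{proof}

\section{The Lower Bound in Proposition~\ref{prop:red}}

We need three lemmas. The first two are proved in Section~\ref{sec:lowerproofs} and the third in Section~\ref{sec:ballot}.

\begin{lemma}\label{lem:lowerH}
We have
\[
H_Q(x,y,2y)\gg f(x,y)\sum_{a\in\cS,\ a\le y^{1/4}}\frac{L(a)}a.
\]
\end{lemma}

In the next two lemmas $0\le k<v$ are integers, and $t_1,\dots,t_k$ are independent and uniform on $[0,v)$. Let $\xi_1\le\dots\le\xi_k$ be their increasing rearrangement, and put
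\begin{equation}\label{eq:Z}
Z=1+\sum_{j=1}^k2^{j-1-\xi_j}.
\end{equation}

\begin{lemma}\label{lem:second}
We have $\E[L(a(\bt))]\gg2^k\,\E[1/Z]$.
\end{lemma}

\begin{lemma}\label{lem:rotate}
We have $\E[1/Z]\ge1-k/v$.
\end{lemma}

To deduce the lower bound, put $z=y^{1/(4C)}$. By Lemma~\ref{lem:param} there is an integer $v=v_-=\frac{\log\log y}{\log2}+O(1)$ with $p(v)\le z$. An integer can be written as $p_1\cdots p_k$ for only one $k$, and then in at most $k!$ ways. So Lemma~\ref{lem:trunc}, \eqref{eq:transfer} and Lemmas~\ref{lem:second} and~\ref{lem:rotate} give, in turn,
\[
2\sum_{a\in\cS,\ a\le y^{1/4}}\frac{L(a)}a\ge\sum_{a\in\cS(z)}\frac{L(a)}a
\ge\sum_{0\le k<v}\frac{(\rho v/2)^k}{k!}\,\E[L(a(\bt))]\gg\Phi(v).
\]
By Lemma~\ref{lem:lowerH}, $H_Q(x,y,2y)\gg f(x,y)\Phi(v_-)$.

\section{The Upper Bound in Proposition~\ref{prop:red}}

Again there are three lemmas. The first two are proved in Section~\ref{sec:upperproofs} and the third in Section~\ref{sec:ballot}.

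\begin{lemma}\label{lem:upperH}
We have
\[
H_Q(x,y,2y)\ll f(x,y)\sum_{a\in\cS(2y)}\frac{L(a)}a.
\]
\end{lemma}

For integers $k,u\ge0$ and real $w\ge0$, let $\cT_k(u,w)$ be the set of $\bt\in[0,\infty)^k$ such that
\begin{equation}\label{eq:T}
\sum_{i=1}^k2^{t_i}\le2^w,\qquad\sum_{i\in I}2^{t_i}\ge2^{|I|-u}\quad(\emptyset\ne I\subseteq\{1,\dots,k\}).
\end{equation}
Put $V_k(u,w)=\Vol(\cT_k(u,w))/k!$, with $V_0(u,w)=1$.

\begin{lemma}\label{lem:LtoV}
For some integer $v=v_+=\frac{\log\log y}{\log2}+O(1)$,
\[
\sum_{a\in\cS(2y)}\frac{L(a)}a\ll\sum_{u\ge0}2^{-u}\sum_{k\ge0}\rho^kV_k(u,v).
\]
\end{lemma}

\begin{lemma}\label{lem:volume}
For all integers $k,u\ge0$ and $v\ge1$,
\[
V_k(u,v)\le\sum_{\substack{0\le j<v\\k-2u\le j\le k}}\frac{v^j}{j!}\Big(1-\frac jv\Big).
\]
\end{lemma}

Apply Lemma~\ref{lem:volume} and write $k=j+i$ with $0\le i\le 2u$. Since $\rho\le\log4$,
\[
\sum_{u\ge0}2^{-u}\sum_{k\ge0}\rho^kV_k(u,v)\le\Phi(v)\sum_{u\ge0}2^{-u}\sum_{i=0}^{2u}\rho^i
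\le\Phi(v)\sum_{u\ge0}(2u+1)\Big(\frac{(\log4)^2}2\Big)^u.
\]
The last series converges, because $(\log4)^2=1.92\ldots<2$. Lemmas~\ref{lem:upperH} and~\ref{lem:LtoV} now give $H_Q(x,y,2y)\ll f(x,y)\Phi(v_+)$.

\section{Proof of Proposition~\ref{prop:sum}: The Phase Transition}

Suppose first that $\rho\le1$, and put $\lambda=\rho v$, so that $1\le\lambda\le v$ and $\lambda\asymp v$. We have $v\Phi(v)=\sum_{k\ge0}(v-k)^+\lambda^k/k!$ and
\[
\max\{v-k,(\lambda-k)^+\}\le(v-k)^+\le(v-\lambda)+(\lambda-k)^+.
\]
Moreover, with $m=\lfloor\lambda\rfloor$,
\[
\sum_{k\ge0}(v-k)\frac{\lambda^k}{k!}=(v-\lambda)e^\lambda,\qquad
\sum_{k\ge0}(\lambda-k)^+\frac{\lambda^k}{k!}=\frac{\lambda^{m+1}}{m!}\asymp\sqrt\lambda\,e^\lambda,
\]
the latter by telescoping and Stirling's formula. Hence $v\Phi(v)\asymp e^\lambda\max\{v-\lambda,\sqrt v\}$, as required.

Now suppose that $\rho>1$. Substituting $k=v-h$ gives
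\[
\Phi(v)=\frac{(\rho v)^v}{v\cdot v!}\sum_{h=1}^vh\rho^{-h}\prod_{i=0}^{h-1}\Big(1-\frac iv\Big).
\]
The factor in front is $\asymp(e\rho)^vv^{-3/2}$. Let $M=\min\{(\rho-1)^{-1},\sqrt v\}\ge1$; we must show that the sum is $\asymp M^2$. For $h\le M$ we have $\rho^{-h}\ge1/e$, and the product is at least $1-h^2/(2v)\ge1/2$. So the sum is $\gg M^2$. On the other hand, it is bounded by each of
\[
\sum_{h\ge1}h\rho^{-h}=\frac{\rho}{(\rho-1)^2}\qquad\text{and}\qquad\sum_{h\ge1}he^{-h(h-1)/(2v)}\ll v,
\]
and so it is $\ll M^2$. \qed

\section{Two Ballot-Type Estimates}\label{sec:ballot}

\begin{proof}[Proof of Lemma~\ref{lem:rotate}]
Extend the points periodically, letting $N(t)$ be the number of pairs $(i,n)$ with $1\le i\le k$, $n\in\mathbb Z$ and $0<t_i+nv\le t$. Then $N(t+v)=N(t)+k$ for $t\ge0$. As $k<v$, the integrals
\[
F(s)=\int_s^\infty2^{N(t)-t}\,dt,\qquad Y(s)=\int_0^\infty2^{N(s+t)-N(s)-t}\,dt\qquad(s\ge0)
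\]
converge, and $F(v)=2^{k-v}F(0)$. The function $F$ is positive and continuous, and $-F'/F=1/Y$ away from the jumps of $N$. Therefore
\[
\int_0^v\frac{ds}{Y(s)}=\log\frac{F(0)}{F(v)}=(v-k)\log2.
\]
Now $Y(s)$ is the value of $Y(0)$ for the points $t_i-s$ reduced modulo $v$, and these are again independent and uniform. So $\E[1/Y(s)]$ does not depend on $s$, and taking expectations gives
\[
\E[1/Y(0)]=(1-k/v)\log2.
\]
Finally, almost surely $2^{N(t)}\ge1+\sum_{j:\,\xi_j\le t}2^{j-1}$ for all $t\ge0$. Multiplying by $2^{-t}$ and integrating, we get $Y(0)\log2\ge Z$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Fix $u$ and put $w_k=(k-u)^+$. Let $k\ge1$. The set $\cT_k(u,w)$ is invariant under permutations of the coordinates, so
\[
\Vol(\cT_k(u,w))=k\int_{\cT_k(u,w)}\frac{2^{t_k}}{2^{t_1}+\dots+2^{t_k}}\,d\bt.
\]
With $t_1,\dots,t_{k-1}$ fixed, replace $t_k$ by the variable $s$ given by
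\[
2^s=2^{t_1}+\dots+2^{t_k},\qquad ds=\frac{2^{t_k}}{2^{t_1}+\dots+2^{t_k}}\,dt_k.
\]
If $\bt\in\cT_k(u,w)$, then $w_k\le s\le w$ and $(t_1,\dots,t_{k-1})\in\cT_{k-1}(u,s)$. Hence $V_k(u,w)=0$ for $w<w_k$, and
\begin{equation}\label{eq:rec}
V_k(u,w)\le\int_{w_k}^wV_{k-1}(u,s)\,ds\qquad(w\ge w_k).
\end{equation}

Let $e_j(w)=w^j/j!$ for $j\ge0$ and $e_j=0$ for $j<0$. Put $g_k=e_k-e_{k-2u-1}$, so that $g_0=1$ and $g_k'=g_{k-1}$. We have $g_k(w_k)\ge0$. This is trivial for $k\le2u$, and for $k>2u$ it is the inequality of arithmetic and geometric means
\[
k(k-1)\cdots(k-2u)\le(k-u)^{2u+1}.
\]
It follows by induction on $k$ that $V_k(u,w)\le g_k(w)$ for $w\ge w_k$. Indeed, this holds for $k=0$, and since $w_k\ge w_{k-1}$, \eqref{eq:rec} gives
\[
V_k(u,w)\le\int_{w_k}^wg_{k-1}(s)\,ds=g_k(w)-g_k(w_k)\le g_k(w).
\]
Thus either $V_k(u,v)=0$ or
\[
V_k(u,v)\le g_k(v)=\sum_{j=k-2u}^k\big(e_j(v)-e_{j-1}(v)\big)=\sum_{j=k-2u}^ke_j(v)\Big(1-\frac jv\Big).
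\]
The terms with $j<0$ or $j\ge v$ are not positive and may be discarded.
\end{proof}

\section{Proofs of the Remaining Lower Bound Lemmas}\label{sec:lowerproofs}

\begin{proof}[Proof of Lemma~\ref{lem:lowerH}]
Put $z=x^{1/(8C)}$ and $P=\{p\in Q:2y<p\le z\}$, which may be empty. Consider the products $n=apbq$ with
\begin{gather*}
a\in\cS,\quad a\le y^{1/4};\qquad p\in Q\cap\cI(a);\\
b\in\cS_P,\quad b\le x^{1/8};\qquad q\in Q,\quad q\le x/(apb).
\end{gather*}
Each is counted by $H_Q(x,y,2y)$, since $p\in\cI(a)$. As $a<y^{3/4}<p\le2y$, the pair $(n,q)$ determines $a,p,b$: the factor $b$ is the part of $n/q$ composed of primes exceeding $2y$, and $p$ is the largest prime factor of $n/(qb)$. Also $\sum_{q\mid n}\log q\le\log x$. Therefore
\[
H_Q(x,y,2y)\log x\ge\sum_{a,p,b,q}\log q\gg x\sum_a\frac1a\sum_{p\in Q\cap\cI(a)}\frac1p\sum_b\frac1b,
\]
where we summed over $q$ using \eqref{eq:dyadic} and $x/(apb)\ge x^{1/4}/2$. By Lemma~\ref{lem:trunc} and \eqref{eq:mertens}, whether or not $P$ is empty,
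\[
\sum_b\frac1b\ge\frac12\prod_{p\in P}\Big(1-\frac1p\Big)^{-1}\ge\frac12e^{\sigma(z)-\sigma(2y)}\gg\Big(\frac{\log x}{\log y}\Big)^\delta.
\]
Lemma~\ref{lem:L}(iii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
This is the second moment calculation of \cite[Lemmas 2.2 and 2.3]{F2}. For $I\subseteq\{1,\dots,k\}$ put $d_I=\prod_{i\in I}p(t_i)$, and let $W$ be the number of pairs $(I,J)$ with $1/2<d_I/d_J<2$. The function $R(r)=\#\{I:y<d_Ir\le2y\}$ vanishes outside $\cI(a(\bt))$, and
\[
\int_0^\infty R(r)\frac{dr}r=2^k\log2,\qquad\int_0^\infty R(r)^2\frac{dr}r\le W\log2.
\]
By the Cauchy--Schwarz inequality, $L(a(\bt))\ge4^k(\log2)/W$.

Condition on the integers $n_i=\lfloor t_i\rfloor$, writing $\E'$ for the conditional expectation, and relabel so that $n_1\le\dots\le n_k$. The $t_i$ are now independent and uniform on $[n_i,n_i+1)$, and $n_j=\lfloor\xi_j\rfloor$.

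There are $2^k$ pairs with $I=J$. For each $j$ there are $2^{k+j-1}$ pairs for which $j$ is the largest element of the symmetric difference of $I$ and $J$. Take such a pair and fix all $t_i$ with $i\ne j$. The condition $1/2<d_I/d_J<2$ then confines $p(t_j)$ to an interval $(U,4U)$. By Lemma~\ref{lem:param}, $p(t_j)$ takes any value $p$ with probability at most $2/(\rho p)$, and always $\log p(t_j)\gg2^{n_j}$. So, by \eqref{eq:cheb}, the condition holds with probability
\[
\ll2^{-n_j}\sum_{U<p<4U}\frac{\log p}p\ll2^{-n_j}.
\]
Consequently, for every $\bt$ with the given integer parts,
\[
\E'[W]\ll2^k\Big(1+\sum_{j=1}^k2^{j-1-n_j}\Big)\le2^{k+1}Z.
\]
By Jensen's inequality, $\E'[L(a(\bt))]\gg4^k/\E'[W]\gg2^k/Z$. Now take expectations.
\end{proof}

\section{Proofs of the Remaining Upper Bound Lemmas}\label{sec:upperproofs}

\begin{proof}[Proof of Lemma~\ref{lem:upperH}]
The claimed bound is $\gg x/(\log x)^2$, so it suffices to bound the number $H'$ of $n>x^{3/4}$ counted by $H_Q(x,y,2y)$. For each such $n$ choose a divisor $d\in(y,2y]$. Then $n/d>x^{1/4}/2$, whence
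\[
\log y\,\log x\ll\log d\,\log(n/d)=\sum_{r\mid d}\ \sum_{s\mid n/d}\Lambda(r)\Lambda(s).
\]
For each term write $n=rsab$ with $a\in\cS(2y)$ and $b\in\cS_P$, where now $P=Q\cap(2y,x]$. The integer $d/r$ divides $ab$ and is at most $2y$, so it divides $a$. Thus $r\in\cI(a)$. Summing over $n$, and then using \eqref{eq:cheb} and Lemma~\ref{lem:L}(ii), we obtain
\begin{align*}
H'\log y\,\log x&\ll\sum_{a\in\cS(2y)}\ \sum_{b\in\cS_P}\ \sum_{r\in\cI(a)}\Lambda(r)\sum_{s\le x/(abr)}\Lambda(s)\\
&\ll x\sum_{a\in\cS(2y)}\frac{L(a)}a\sum_{b\in\cS_P}\frac1b.
\end{align*}
The last sum equals $\prod_{p\in P}(1-1/p)^{-1}$, which is $\ll(\log x/\log y)^\delta$ by \eqref{eq:mertens}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:LtoV}]
By Lemma~\ref{lem:trunc} we may restrict the sum to $a\le(2y)^C$. Write $a=a'm^2$ with $a'$ squarefree. Since $L(a)\le\tau(m^2)L(a')$ and $\sum_m\tau(m^2)/m^2<\infty$, we may also restrict to squarefree $a$. A squarefree integer with $k$ prime factors equals $p_1\cdots p_k$ in exactly $k!$ ways, so \eqref{eq:transfer} gives
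\begin{equation}\label{eq:int}
\sum_{a\in\cS(2y)}\frac{L(a)}a\ll\sum_{k\ge0}\frac{(\rho/2)^k}{k!}\int_{a(\bt)\le(2y)^C}L(a(\bt))\,d\bt.
\end{equation}
On the domain of integration, $\sum_i2^{t_i}\ll\log a(\bt)\ll\log y$. Hence $\sum_i2^{t_i}\le2^v$ for an integer $v=\frac{\log\log y}{\log2}+O(1)$ independent of $k$ and $\bt$.

Given such a $\bt$, let $u\ge0$ be the least integer with $\bt\in\cT_k(u,v)$; it exists because $\bt\in\cT_k(k,v)$. We claim that $L(a(\bt))\ll2^{k-u}$. If $u=0$, this follows from $L(a)\le\tau(a)\log 2$. If $u\ge1$, then by minimality some nonempty $I$ has $\sum_{i\in I}2^{t_i}<2^{|I|-u+1}$, and Lemma~\ref{lem:L}(i) gives
\[
L(a(\bt))\le2^{k-|I|}\log\Big(2\prod_{i\in I}p(t_i)\Big)\ll2^{k-|I|}\sum_{i\in I}2^{t_i}\ll2^{k-u}.
\]
The integral in \eqref{eq:int} is therefore $\ll\sum_{u\ge0}2^{k-u}k!\,V_k(u,v)$. This proves the lemma, and completes the proof of Theorem~\ref{thm:main}.
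\end{proof}

\section*{Index of symbols}

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\hline
Symbol&Role&Defined in\\
\hline
$Q,\ \delta,\ \kappa$&the allowed primes and their parameters&\eqref{eq:Q}\\
$\rho,\ f(x,y)$&rescaled density, normalizing factor&\eqref{eq:defs}\\
$\Phi(v)$&the Poisson-type sum&\eqref{eq:Phi}\\
$\cI(a),\ L(a)$&multipliers taking a divisor into $(y,2y]$, their measure&\eqref{eq:L}\\
$p(t),\ a(\bt)$&parametrization of $Q$, product of the $p(t_i)$&\eqref{eq:pt}\\
$Z$&exponential sum in the lower bound&\eqref{eq:Z}\\
$\cT_k,\ V_k$&region in the upper bound, its normalized volume&\eqref{eq:T}\\
\hline
\end{tabular}
\end{center}

\end{document}
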